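\documentclass[11pt,reqno,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\agl}[1]{\langle #1 \rangle}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\title[A short proof in fixed angle inverse scattering]{A short proof of uniqueness in fixed angle inverse scattering with a Riemannian metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma and Salo proved that two plane waves arriving from opposite directions determine a compactly supported potential, for a class of known Riemannian background metrics. We give a short and self-contained proof of their theorem, with an explicit observation time. It rests on one integration by parts identity, applied to a Carleman weight that has a corner along the wave front. The corner produces the trace term that carries the potential. As a result, no pseudoconvexity theory, Carleman estimate with boundary terms or weighted energy estimate is needed.
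\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

This article concerns the recovery of a potential in the wave equation from the scattering of two plane waves. Rakesh and Salo \cite{RS1, RS2} showed that two opposite incident directions suffice in Euclidean space, and Ma and Salo \cite{MS} extended this to certain Riemannian metrics. Our purpose is to give a simpler proof of the uniqueness theorem of \cite{MS}.

We first recall the setting. Let $B$ be the open unit ball of $\R^n$, $n \geq 2$, and let $g$ be a smooth Riemannian metric on $\R^n$ with
\begin{equation} \label{eq:eucl}
g_{jk}(x) = \delta_{jk} \quad \text{when } |x| \geq 1.
\end{equation}
Write $\square_g = \p_t^2 - \Delta_g$. For a smooth potential $q$ supported in $\ol B$, the two waves $U_q^\pm$ are defined by
\begin{equation} \label{eq:waves}
(\square_g + q) U_q^\pm = 0 \text{ in } \R^{n+1}, \qquad U_q^\pm = \delta(t \mp x_n) \text{ for } t < -1.
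\end{equation}
Two further conditions are imposed on the metric:
\begin{gather}
\text{some $\omega \in C^\infty(\ol B)$ has $|\mathrm{d}\omega|_g = 1$ and agrees with $x_n$ to infinite order on $\p B$,} \label{eq:eik} \\
\text{some $\psi \in C^\infty(\ol B)$ has positive definite $g$-Hessian and no critical point in $\ol B$.} \label{eq:convex}
\end{gather}
We extend $\omega$ by $x_n$ outside $B$. By Lemma \ref{lem:forward} below,
\begin{equation} \label{eq:rep}
U_q^\pm = a_\pm(x)\, \delta(t \mp \omega(x)) + u_q^\pm(x,t)\, H(t \mp \omega(x)).
\end{equation}
Here $H$ is the Heaviside function, the amplitudes $a_\pm > 0$ do not depend on $q$, and $u_q^\pm$ is smooth on $\{t \geq \pm\omega\}$ and is set to zero elsewhere. The following is \cite[Theorem 1.1]{MS}, except that the potentials may be complex valued.

\begin{thm} \label{thm:two}
Assume \eqref{eq:eucl}, \eqref{eq:eik} and \eqref{eq:convex}. Then some $T > 0$, depending only on $g$, has the following property. Whenever $q_1, q_2 \in C_c^\infty(\R^n)$ are supported in $\ol B$ and
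\[
u_{q_1}^+ = u_{q_2}^+ \quad \text{and} \quad u_{q_1}^- = u_{q_2}^- \qquad \text{on } \p B \times [-1,T],
\]
we have $q_1 = q_2$.
\end{thm}

The time $T$ can be made explicit. After multiplying $\psi$ by a constant, we may fix $M \geq 2$ such that
\begin{equation} \label{eq:norm}
\nabla^2 \psi \geq 2g, \qquad 2 \leq |\nabla \psi| \leq M, \qquad -Mg \leq \nabla^2 \omega \leq Mg \qquad \text{on } \ol B,
\end{equation}
where gradients, Hessians and lengths refer to $g$. Put $\osc \psi = \max_{\ol B} \psi - \min_{\ol B} \psi$. The proof works for every
\begin{equation} \label{eq:T}
T > \max\{ 64 M^2,\ 16 (\osc \psi)^2 \}.
\end{equation}

As in \cite[Theorem 1.2]{MS}, a symmetry makes the second measurement redundant. Let $(y', y_n)$ be the semigeodesic coordinates in which $y_n = \omega$ and $(y',-1)$ is the point where the integral curve of $\nabla \omega$ crosses $\{x_n = -1\}$. Let $\mathcal R$ be the reflection $(y', y_n) \mapsto (y', -y_n)$.

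\begin{thm} \label{thm:one}
In the setting of Theorem \ref{thm:two}, suppose that $\mathcal R$ preserves $g$, $q_1$ and $q_2$. Then $u_{q_1}^+ = u_{q_2}^+$ on $\p B \times [-1,T]$ already implies $q_1 = q_2$.
\end{thm}

\subsection{Discussion and relation to earlier results}

The articles \cite{RS1, RS2, MS} adapt the method of Bukhgeim and Klibanov \cite{BK}, in the form given by Imanuvilov and Yamamoto \cite{IY}. For related results on first order terms and on unknown sound speeds, see \cite{MPS} and \cite{MaPS}.

Our overall scheme is that of \cite{RS1}. One of the two difference waves is reversed in time and glued to the other along the characteristic surface $\Gamma = \{t = \omega(x)\}$. The glued function solves a wave equation whose source is a bounded multiple of $p = q_1 - q_2$, and one of its tangential derivatives on $\Gamma$ equals $-p/2$. A weight concentrated near $\Gamma$ then makes the source small compared with this trace. As in \cite{MS}, the waves are divided by their amplitudes before they are compared.

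The main work lies in estimating the trace by the source. In \cite{RS1, RS2, MS} this takes three ingredients: a general Carleman estimate with boundary terms, a strongly pseudoconvex weight built with a second large parameter, and a weighted energy estimate near $\Gamma$. We replace all three by a direct computation with the weight
\[
\exp\big( \sigma \psi(x) - \sigma \beta s^2 + |s| \big), \qquad s = t - \omega(x), \quad \beta = T^{-3/2}.
\]
Three observations keep the computation short.
\begin{itemize}
\item The Hessian of $|s|$ contains the positive term $2\delta(s)\, \mathrm{d}s \otimes \mathrm{d}s$. Hence the usual commutator identity already yields the required trace, with the right sign. Since $|s|$ is not multiplied by $\sigma$, the weight still concentrates near $\Gamma$.
\item For large $T$, the product $\beta T$ is small and $\beta T^2$ is large. The first fact lets the convexity of $\psi$ dominate all error terms, without a second large parameter. The second makes the weight negligible near $t = \pm T$.
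\item We integrate against a measure that is preserved by the flow of $\nabla \omega$. The corresponding wave operator annihilates every function of $s$, so the corner creates no other singular term.
\end{itemize}

The commutator identity (Lemma \ref{lem:identity}) is classical; see \cite[Chapter 28]{H4} for the general theory. One-parameter weights built from a convex function on a manifold appear in \cite{TY}, and Carleman estimates containing a trace at $t=0$ appear in \cite{BBE}. It is also known that a weight increasing away from a characteristic surface gives a favorable boundary term on it. This is used in \cite{KRS, ORS}, where the data include a whole family of delayed waves. The corner obtains the same sign from a bounded factor, which is what makes it usable with a single wave front. We have not seen this device elsewhere.

The articles \cite{RS1, RS2, MS} also contain Lipschitz stability estimates, such as \cite[Theorem 5.1]{MS}, which account for part of their length. Those estimates are not reproved here. The only results we quote are Borel's lemma and the basic theory of the Cauchy problem for the wave equation.

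Section \ref{sec:forward} treats the forward problem, Section \ref{sec:carleman} proves the weighted estimate, and Section \ref{sec:recovery} proves the two theorems.

\section{The forward problem} \label{sec:forward}

\subsection{Notation and preliminaries}

We use the following standard fact; see \cite[Chapter 3]{BGP} or \cite[Section 23.2]{H3}. If $F$ is a distribution vanishing for $t < -1$, then $(\square_g + q) R = F$ has a unique distributional solution vanishing for $t < -1$. This solution is smooth when $F$ is. Moreover, for each $(x,t) \in \supp R$ there is $(\tilde x, \tilde t) \in \supp F$ with $d_g(x, \tilde x) \leq t - \tilde t$.

Since $\omega$ has no critical points and equals $x_n$ on $\p B$, we have $|\omega| \leq 1$ on $\ol B$. Therefore $\{\pm\omega < -1\} = \{\pm x_n < -1\}$. The unit vector field $Y = \nabla \omega$ is complete, and its integral curve $\gamma_x$ starting at $x$ satisfies $\omega(\gamma_x(\tau)) = \omega(x) + \tau$. For a smooth function $f$ vanishing on $\{\pm\omega < -1\}$, put
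\[
I_\pm f(x) = \int_{-\infty}^0 f(\gamma_x(\pm\tau)) \dif\tau .
\]
Then $I_\pm f$ is smooth, it vanishes on $\{\pm\omega < -1\}$, and $Y I_\pm f = \pm f$. Define
\[
a_\pm = \exp\big( \mp \tfrac12 I_\pm (\Delta_g \omega) \big), \qquad
r_\pm = a_\pm^{-1} \Delta_g a_\pm, \qquad
\Delta_\pm f = a_\pm^{-2} \divr_g (a_\pm^2 \nabla f).
\]
On $\{\pm\omega < -1\}$ we have $a_\pm = 1$ and $r_\pm = 0$. Since $\Delta_\pm f = \Delta_g f + 2\agl{\nabla \log a_\pm, \nabla f}$, we get $\Delta_\pm \omega = 0$ and
\begin{equation} \label{eq:conj}
a_\pm^{-1} (\square_g + q) (a_\pm f) = (\p_t^2 - \Delta_\pm + q - r_\pm) f.
\end{equation}

Throughout the article we write
\[
s = t - \omega(x), \qquad \Gamma = \{s = 0\}, \qquad Z = \p_t + Y, \qquad \square = \p_t^2 - \Delta_+ .
\]
By the chain rule, together with $|Y| = 1$ and $\Delta_+ \omega = 0$,
\begin{equation} \label{eq:null}
Z = Y \quad \text{and} \quad \square = 2Y\p_s - \Delta_+ \qquad \text{in the variables } (x,s).
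\end{equation}
Unless these variables are mentioned, $x$-derivatives are taken at fixed $t$.

\subsection{Progressing wave expansion}

The next lemma is standard (compare \cite[Lemma 2.1]{MS}), and we include its proof.

\begin{lem} \label{lem:forward}
The solution of \eqref{eq:waves} has the form \eqref{eq:rep}, where $u_q^\pm$ is smooth on $\{t \geq \pm\omega\}$, solves $(\square_g + q) u_q^\pm = 0$ there, and satisfies
\begin{equation} \label{eq:trace}
u_q^\pm(x, \pm\omega(x)) = -\tfrac12 a_\pm(x)\, I_\pm (q - r_\pm)(x).
\end{equation}
\end{lem}

\begin{proof}
We treat the sign $+$. The other case follows on replacing $x_n$ and $\omega$ by their negatives. Work in the variables $(x,s)$ and let $P = 2Y\p_s - \Delta_+ + q - r_+$. For smooth $b$,
\[
P\big( \delta(s) + b H(s) \big) = \big( 2Y b|_{s=0} + q - r_+ \big) \delta(s) + (Pb) H(s).
\]
Define $b_{-1} = 1$ and $b_{j+1} = \frac12 I_+ \big( (\Delta_+ - q + r_+) b_j \big)$ for $j \geq -1$. Borel's lemma \cite[Theorem 1.2.6]{H1} and a partition of unity in $x$ give a smooth $b$, vanishing where $\omega < -1$, with $\p_s^j b|_{s=0} = b_j$ for all $j \geq 0$. The coefficient of $\delta(s)$ is then zero, and $Pb$ vanishes to infinite order at $s = 0$. Thus $F = a_+ (Pb) H(s)$ is smooth and supported in $\{t \geq \omega \geq -1\}$.

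Let $R$ be the smooth solution of $(\square_g + q) R = -F$ vanishing for $t < -1$. Since $\omega$ is $1$-Lipschitz for $d_g$, the function $R$ is supported in $\{t \geq \omega\}$. By \eqref{eq:conj} and \eqref{eq:null}, the distribution $a_+ (\delta(s) + bH(s)) + R$ solves \eqref{eq:waves}. So $u_q^+ = a_+ b + R$ on $\{s \geq 0\}$, and its value on $\Gamma$ is $a_+ b_0$.
\end{proof}

\section{A Carleman estimate} \label{sec:carleman}

\subsection{The commutator identity}

Let $\mathrm{d}\mu = a_+^2 \dif V_g$. Unmarked integrals, inner products and norms in this section and the next refer to the measure $\mathrm{d}\mu \dif t$ on $\R^{n+1}$, and $\divr$ is the divergence for this measure. Let $D$ and $D^2$ be the gradient and Hessian of the Lorentzian metric $G = -\mathrm{d}t^2 + g$. Then
\[
Df = -(\p_t f) \p_t + \nabla f, \qquad \divr Df = -\square f, \qquad Ds = -Z.
\]

\begin{lem} \label{lem:identity}
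Let $\Phi \in C^\infty(\R^{n+1})$ and $f \in C_c^\infty(\R^{n+1})$ be real valued. Put $v = e^\Phi f$, $X = D\Phi$ and $Sv = -\square v + G(X,X) v$. Then
\begin{equation} \label{eq:identity}
\norm{e^\Phi \square f}^2 \geq \norm{Sv}^2 + 4 \int \big( D^2\Phi(Dv,Dv) + D^2\Phi(X,X) v^2 \big) - \int (\square^2 \Phi) v^2 .
\end{equation}
\end{lem}

\begin{proof}
We have $-e^\Phi \square f = Sv - Av$, where $Av = 2Xv + (\divr X) v$. Hence $\norm{e^\Phi \square f}^2 \geq \norm{Sv}^2 - 2(Sv, Av)$. We integrate by parts, using
\[
G(Dv, D(Xv)) = D^2\Phi(Dv,Dv) + \tfrac12 X\big( G(Dv,Dv) \big)
\]
and $vAv = \divr(v^2 X)$. This gives
\begin{align*}
(-\square v,\, 2Xv) &= -2 \int D^2\Phi(Dv,Dv) + \int (\divr X)\, G(Dv,Dv), \\
(-\square v,\, (\divr X) v) &= -\int (\divr X)\, G(Dv,Dv) + \frac12 \int (\square^2 \Phi) v^2, \\
(G(X,X) v,\, Av) &= -\int X\big( G(X,X) \big) v^2 = -2 \int D^2\Phi(X,X) v^2 .
\end{align*}
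The sum of these three lines is $(Sv, Av)$.
\end{proof}

\subsection{A weight with a corner}

Fix $T$ satisfying \eqref{eq:T}, extend $\psi$ smoothly to $\R^n$, and set
\[
Q = \ol B \times (-T,T), \qquad \beta = T^{-3/2}, \qquad \varphi = \psi(x) - \beta s^2 .
\]
On $Q$ we have $|s| \leq T+1$. Since $T > 64M^2$ and $M \geq 2$,
\begin{equation} \label{eq:beta}
4M\beta(T+1) \leq 1, \qquad 32\beta \leq 8M^2 \beta \leq 1 .
\end{equation}

Call a function $f$ on $\R^{n+1}$ \emph{admissible} if it is continuous and its restrictions to $\{s \geq 0\}$ and $\{s \leq 0\}$ are smooth. In the variables $(x,s)$, all $x$-derivatives of such a function are continuous across $\Gamma$. By \eqref{eq:null}, it follows that $Zf$ is continuous. Since \eqref{eq:null} contains only one $s$-derivative, it also follows that the distribution $\square f$ is the locally bounded function obtained by applying $\square$ on each side of $\Gamma$.

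\begin{prop} \label{prop:carleman}
There are $C, \sigma_0 > 0$ such that, for all $\sigma \geq \sigma_0$ and all admissible $f$ with compact support in $Q$,
\begin{equation} \label{eq:carleman}
\int_B e^{2\sigma\psi} |Zf(x,\omega(x))|^2 \dif\mu + \sigma \int e^{2\sigma\varphi} \big( |\nabla f|^2 + \sigma^2 |f|^2 \big) \leq C \int e^{2\sigma\varphi} |\square f|^2 .
\end{equation}
\end{prop}

\begin{proof}
We may take $f$ real valued. We may also take it smooth. Indeed, the mollifications of $f$ in $t$ are smooth, as one sees in the variables $(x,s)$, and mollification in $t$ commutes with $\nabla$, $Z$ and $\square$. In the limit, $f$, $\nabla f$ and $\square f$ are recovered in $L^2$, and $Zf$ is recovered uniformly.

For $0 < \eps \leq 1$ and $\sigma \geq 2M$, we apply Lemma \ref{lem:identity} with
\[
\Phi = \sigma\psi(x) + \theta(s), \qquad \theta(s) = \kappa(s) - \sigma\beta s^2, \qquad \kappa(s) = \sqrt{s^2 + \eps^2}.
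\]
Constants below are independent of $\eps$, $\sigma$ and $f$, and pointwise bounds are meant on $Q$.

By \eqref{eq:beta}, we have $|\theta'| \leq 1 + 2\sigma\beta(T+1) \leq \sigma/M$. Also $\p_t \Phi = \theta'$, $\nabla\Phi = \sigma\nabla\psi - \theta' Y$ and $Z\Phi = \sigma Y\psi$. So \eqref{eq:norm} gives
\begin{equation} \label{eq:grad}
|\p_t \Phi| \leq \sigma \leq |\nabla\Phi| \leq (M+1)\sigma, \qquad |Z\Phi| \leq M\sigma .
\end{equation}
The Hessian of the weight is
\[
D^2\Phi = (\sigma\nabla^2\psi - \theta' \nabla^2\omega) + \theta''\, \mathrm{d}s \otimes \mathrm{d}s .
\]
The tensor in parentheses acts only on spatial components, and it is at least $\sigma g$ by \eqref{eq:norm}. Since $Ds = -Z$, every real function $F$ satisfies
\[
D^2\Phi(DF,DF) \geq \sigma |\nabla F|^2 + \theta'' (ZF)^2 .
\]
Finally, $\square(\theta(s)) = 0$ by \eqref{eq:null}, so $\square^2\Phi = \sigma\Delta_+^2\psi$. Taking $F = v$ and $F = \Phi$, we deduce from \eqref{eq:identity} that
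\begin{equation} \label{eq:main}
\norm{e^\Phi \square f}^2 \geq \norm{Sv}^2 + 4\sigma\norm{\nabla v}^2 + (4\sigma^3 - C\sigma) \norm{v}^2 + 4 \int \theta'' \big( (Zv)^2 + (Z\Phi)^2 v^2 \big).
\end{equation}

Here $\theta'' = \kappa'' - 2\sigma\beta$ with $\kappa'' \geq 0$, and we must absorb the negative part. By \eqref{eq:grad} we have $G(X,X) \geq 0$, so
\[
(Sv, v) = \norm{\p_t v}^2 - \norm{\nabla v}^2 + \int G(X,X) v^2 \geq \norm{\p_t v}^2 - \norm{\nabla v}^2 .
\]
Therefore $\norm{Zv}^2 \leq 2\norm{\p_t v}^2 + 2\norm{\nabla v}^2 \leq 4\norm{\nabla v}^2 + 2\norm{Sv}\norm{v}$. Using \eqref{eq:beta} and \eqref{eq:grad}, we obtain
\begin{align*}
8\sigma\beta \int \big( (Zv)^2 + (Z\Phi)^2 v^2 \big)
&\leq 32\sigma\beta \norm{\nabla v}^2 + 16\sigma\beta \norm{Sv}\norm{v} + 8M^2\beta\sigma^3 \norm{v}^2 \\
&\leq \sigma\norm{\nabla v}^2 + \norm{Sv}^2 + (\sigma^2 + \sigma^3) \norm{v}^2 .
\end{align*}
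For large $\sigma$, the inequality \eqref{eq:main} thus yields
\[
\norm{e^\Phi \square f}^2 \geq 4 \int \kappa'' \big( (Zv)^2 + (Z\Phi)^2 v^2 \big) + 2\sigma \big( \norm{\nabla v}^2 + \sigma^2 \norm{v}^2 \big).
\]

To return to $f$, use $e^\Phi Zf = Zv - (Z\Phi) v$ and $e^\Phi \nabla f = \nabla v - v\nabla\Phi$, together with \eqref{eq:grad}. Since $\Phi = \sigma\varphi + \kappa$ and $0 \leq \kappa \leq T+2$, the result is
\[
\int e^{2\sigma\varphi} \Big( \kappa''(s) (Zf)^2 + \sigma |\nabla f|^2 + \sigma^3 f^2 \Big) \leq C \int e^{2\sigma\varphi} |\square f|^2 .
\]
As $\eps \to 0$, the measure $\kappa''(s) \dif s$ converges weakly to $2\delta(s)$. Since $\varphi = \psi$ on $\Gamma$, this proves \eqref{eq:carleman}.
\end{proof}

\section{Recovery of the potential} \label{sec:recovery}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $T$ satisfy \eqref{eq:T}, and put $p = q_1 - q_2$ and $w^\pm = u_{q_1}^\pm - u_{q_2}^\pm$. By Lemma \ref{lem:forward},
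\begin{equation} \label{eq:w}
(\square_g + q_1) w^\pm = -p\, u_{q_2}^\pm \ \text{ in } \{t > \pm\omega\}, \qquad w^\pm(x, \pm\omega(x)) = -\tfrac12 a_\pm I_\pm p\,(x).
\end{equation}

\smallskip
\emph{Step 1: vanishing outside $B$.}
Recall that $w^\pm$ is zero for $t < \pm\omega$, so that $w^\pm = U_{q_1}^\pm - U_{q_2}^\pm$ on all of $\R^{n+1}$. This function vanishes for $t < -1$, and $(\square_g + q_1) w^\pm$ is supported in $\ol B \times [-1,\infty)$. By finite speed of propagation, the part of $\supp w^\pm$ in $\{t \leq T\}$ is bounded.

Mollify $w^\pm$ in $t$ with a kernel supported in $[-\eps,\eps]$. The result is smooth, as one sees in the variables $(x, t \mp \omega)$. It solves the Euclidean wave equation for $|x| > 1$ and vanishes for $t < -1-\eps$. By hypothesis it also vanishes on $\p B$ for $t \leq T-\eps$. Its energy in $\{|x| > 1\}$ is therefore constant, and hence zero, up to time $T-\eps$. Letting $\eps \to 0$ and using continuity on $\{t \geq \pm\omega\}$, we find
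\begin{equation} \label{eq:ext}
w^\pm(x,t) = 0 \qquad \text{for } |x| \geq 1,\ t < T.
\end{equation}

\smallskip
\emph{Step 2: gluing.}
The function $I_+ p + I_- p$ is constant along each integral curve of $Y$. Evaluate it at the point $x$ of the curve where $\omega(x) = 2$. There $I_- p = 0$, because $p$ vanishes on $\{\omega > 1\}$. Also $I_+ p = 0$ there, by \eqref{eq:w} and \eqref{eq:ext}. Hence $I_- p = -I_+ p$ on $\R^n$, and the two formulas
\[
h(x,t) =
\begin{cases}
w^+(x,t)/a_+(x), & t \geq \omega(x), \\
-w^-(x,-t)/a_-(x), & t \leq \omega(x),
\end{cases}
\]
both give the value $-\frac12 I_+ p$ on $\Gamma$. Thus $h$ is admissible, and \eqref{eq:null} shows that
\begin{equation} \label{eq:Zh}
Zh(x,\omega(x)) = -\tfrac12 p(x).
\end{equation}
By \eqref{eq:ext}, $h$ vanishes for $|x| \geq 1$ and $|t| < T$. By \eqref{eq:conj} and \eqref{eq:w},
\[
(\p_t^2 - \Delta_\pm + q_1 - r_\pm) h = \mp\, p(x)\, u_{q_2}^\pm(x, \pm t)/a_\pm(x) \qquad \text{in } \{\pm s > 0\}.
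\]
Since $\Delta_+ - \Delta_-$ is a first order operator in $x$, it follows that
\begin{equation} \label{eq:ineq}
|\square h| \leq C \big( |\nabla h| + |h| + |p| \big) \qquad \text{almost everywhere in } Q.
\end{equation}
From here on, constants may depend on $q_1$ and $q_2$, but not on $\sigma$.

\smallskip
\emph{Step 3: absorption.}
Choose $\chi \in C_c^\infty((-T,T))$ with $\chi = 1$ on $[1-T, T-1]$. The function $f = \chi(t) h$ is admissible and compactly supported in $Q$, and it also satisfies \eqref{eq:Zh} for $x \in B$. We have
\[
\square f = \chi\, \square h + 2\chi' \p_t h + \chi'' h .
\]
The last two terms are bounded and supported in $Q \cap \{|t| \geq T-1\}$. On that set $|s| \geq T/2$, so $\varphi \leq \max_{\ol B} \psi - \sqrt T/4$. We insert \eqref{eq:ineq} in Proposition \ref{prop:carleman} and use $\int_\R e^{-2\sigma\beta s^2} \dif s = C\sigma^{-1/2}$. This gives
\begin{multline*}
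\frac14 \int_B e^{2\sigma\psi} |p|^2 \dif\mu + \sigma \int e^{2\sigma\varphi} \big( |\nabla f|^2 + |f|^2 \big) \\
\leq C\sigma^{-1/2} \int_B e^{2\sigma\psi} |p|^2 \dif\mu + C \int e^{2\sigma\varphi} \big( |\nabla f|^2 + |f|^2 \big) + C e^{2\sigma(\max_{\ol B} \psi - \sqrt T/4)} .
\end{multline*}
For large $\sigma$, the first two terms on the right are absorbed by the left side. Consequently
\[
\int_B |p|^2 \dif\mu \leq C e^{2\sigma(\osc\psi - \sqrt T/4)} .
\]
By \eqref{eq:T}, the right side tends to zero as $\sigma \to \infty$. Hence $p = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Since $\omega \circ \mathcal R = -\omega$, uniqueness in \eqref{eq:waves} gives $U_{q_j}^-(x,t) = U_{q_j}^+(\mathcal R x, t)$. By Theorem \ref{thm:two}, it is therefore enough to check that $\mathcal R$ preserves $\p B$.

The restriction of $\mathcal R$ to $\{x_n < -1\}$ is a Euclidean isometry onto $\{x_n > 1\}$, so it is affine. It equals $(x', -x_n)$ when $|x'| > 1$, and hence on the whole half-space. Thus $y' = x'$ on both half-spaces. Each point outside $B$ is joined to one of them by a vertical segment of an integral curve of $Y$, along which $y'$ and $x'$ are constant. So $y = x$ outside $B$, and $\mathcal R$ is the Euclidean reflection there.
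\end{proof}

\end{document}
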